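\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\X}{\mathcal X}
\newcommand{\sL}{\mathcal L}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[A converse to the Tsfasman-Vl\u{a}du\c{t}-Zink bound]{A converse to the Tsfasman-Vl\u{a}du\c{t}-Zink bound for arbitrary divisors of global function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nonlinear codes beat the Tsfasman-Vl\u{a}du\c{t}-Zink bound at every relative distance $\delta$. For linear codes, distinguished divisors have given improvements only on parts of the range. We show that this limitation is inherent in the codes. On any sequence of function fields attaining the Drinfeld-Vl\u{a}du\c{t} bound over $\F_q$, $q\ge 49$, and for any choice of divisors, the rate of the Goppa codes, measured against their true minimum distance, exceeds the Tsfasman-Vl\u{a}du\c{t}-Zink bound by less than $\exp(-\delta(1-\delta)\sqrt q/(19\ln q))$. Hence, for large square $q$ and all $\delta$ outside two short end intervals, the nonlinear codes of Niederreiter and \"Ozbudak are strictly better than all these Goppa codes. For function fields that may be far from optimal, we show that almost all divisors still leave a Singleton defect of order at least $1/\sqrt q$.
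\end{abstract}

\maketitle

\noindent\emph{Keywords:} Asymptotic theory of codes, distinguished divisors, Drinfeld-Vl\u{a}du\c{t} bound, global function fields, Goppa codes.

\medskip
\noindent 2020 \emph{Mathematics Subject Classification:} Primary 94B27, 94B65; Secondary 11R58, 11T71, 14G50.

\section{Introduction}

Let $q$ be a prime power. For $0\le\delta\le1$, let $\alpha_q(\delta)$ be the largest asymptotic rate of a sequence of $q$-ary codes whose lengths tend to infinity and whose relative minimum distances tend to $\delta$. Let $\alpha_q^{\rm lin}(\delta)$ be the same quantity for linear codes. We write $d(C)$ for the minimum distance of a code $C$.

Let $F$ be a global function field of genus $g$ with full constant field $\F_q$, and let $P_1,\dots,P_n$ be its rational places. A divisor $G$ whose support avoids these places defines the (geometric) Goppa code
\[
C(G)=\{(f(P_1),\dots,f(P_n)):f\in\sL(G)\}.
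\]
Every divisor class contains such a divisor, and up to equivalence $C(G)$ depends only on the class. The Goppa bound says that $d(C(G))\ge n-\deg G$. By the theorem of Drinfeld and Vl\u{a}du\c{t} \cite{DV}, $n\le(\sqrt q-1+o(1))g$ as $g\to\infty$. A sequence of function fields with $g\to\infty$ and $n/g\to\sqrt q-1$ is called \emph{optimal}. Such sequences exist when $q$ is a square (see the survey \cite{B}), and they yield the Tsfasman-Vl\u{a}du\c{t}-Zink bound \cite{TVZ}
\begin{equation}\label{TVZ}
\alpha_q^{\rm lin}(\delta)\ge R_{\rm TVZ}(\delta):=1-\delta-\frac1{\sqrt q-1}.
\end{equation}

The proof of (\ref{TVZ}) uses nothing about $G$ except its degree, and the true distance of $C(G)$ can be larger than the Goppa bound. Vl\u{a}du\c{t} \cite{V}, Xing \cite{X1}, and Niederreiter and \"Ozbudak \cite{NO2} exploited this by selecting a distinguished divisor class. Each of these improvements of (\ref{TVZ}) covers only part of the range of $\delta$. For nonlinear codes the situation is different. Following Elkies \cite{E} and Xing \cite{X2}, Niederreiter and \"Ozbudak \cite{NO1} (see also \cite{SX}) obtained a bound which for square $q$ reads
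\begin{equation}\label{NO}
\alpha_q(\delta)\ge R_{\rm TVZ}(\delta)+\log_q\left(1+\frac1{q^3}\right)\qquad\mbox{for }0\le\delta\le1.
\end{equation}

This leaves the question of what the best divisor can achieve. The failure of a counting argument does not answer it, since one exceptional class among exponentially many would suffice. Nor do averages over the class group, as in \cite{ABV}. A priori, an exceptional divisor could recover most of the term $1/(\sqrt q-1)$ in (\ref{TVZ}).

In this paper we show that there are no such divisors. For $q\ge49$, every sequence of Goppa codes on an optimal sequence of function fields, with asymptotic rate $R$ and true relative distance $\delta\in(0,1)$, satisfies
\begin{equation}\label{intro}
R\le R_{\rm TVZ}(\delta)+\frac3{\sqrt q-1}\exp\left(-\frac{\delta(1-\delta)\sqrt q}{19\ln q}\right).
\end{equation}
For fixed $\delta$ the last term decays faster than any power of $q$. In particular, for large $q$ no choice of divisors reaches (\ref{NO}) (see Theorem \ref{main} and Corollary \ref{separation}). We also show that, for large $q$ and any function fields with $g\le\sqrt q\,n$, almost all divisors leave a relative Singleton defect of at least $1/(9\sqrt q)$ (Theorem \ref{typical}).

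These results concern Goppa codes. They give no new lower bound on $\alpha_q$, and they do not decide whether other linear codes can beat (\ref{TVZ}) for all $\delta$.

We detect codewords by characters of the divisor class group. Such characters were used for weight distributions by Duursma \cite{D}, and the use of Weil's bound in Section \ref{s.criterion} is modeled on the work of Cheng and Wan \cite{CW} on Reed-Solomon codes. On an optimal function field, however, Weil's bound for a character sum over the rational places is weaker than the trivial bound. We therefore estimate the \emph{number} of characters that are nearly trivial on the rational places. If there are too many, then one of them is also biased on places of large degree, and this contradicts the explicit formula behind the Drinfeld-Vl\u{a}du\c{t} bound. To find this character we use a weight of the kind introduced in the resonance method \cite{So}. We evaluate it by a coefficientwise eigenvector inequality, as is done for the Hamming cube in \cite{FT}.

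Section \ref{s.criterion} gives a criterion for codewords of low weight in terms of an auxiliary function $\Theta$. In Section \ref{s.explicit} we derive an inequality from the explicit formula, and in Section \ref{s.theta} we turn it into an asymptotic upper bound on $\Theta$. The main results are in Section \ref{s.main}. Section \ref{s.typical} treats function fields far from optimal, and the last section contains numerical examples.

\section{The Basic Criterion}\label{s.criterion}

In this section and the next we fix $F$, of genus $g\ge1$ and class number $h$, with rational places $P_1,\dots,P_n$, $n\ge1$. Let $B_k$ be the number of places of degree $k$ and put $N_k=\sum_{l\mid k}lB_l$.

Let $\X$ be the compact group of unitary characters of the full divisor class group of $F$. It has $h$ connected components. The identity component $\X_0$ consists of the characters $D\mapsto\zeta^{\deg D}$ with $|\zeta|=1$. We normalize the Haar measure so that $\X_0$ has measure $1$. Then
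\begin{equation}\label{orth}
\int_\X\chi(D)\,d\chi=\begin{cases}h&\mbox{if $D$ is principal},\\0&\mbox{otherwise}.\end{cases}
\end{equation}
For $k\ge1$ and $\chi\in\X$ put
\[
\Lambda_k(\chi)=\sum_{\deg P\mid k}\deg P\cdot\chi(P)^{k/\deg P}.
\]
The Riemann hypothesis for the zeta function of $F$ and for its unramified abelian $L$-functions (Weil; see \cite[Chapter 9]{R}) gives
\begin{equation}\label{weil}
\Lambda_k(\chi)=\begin{cases}-q^{k/2}\sum_{\nu=1}^{2g-2}w_\nu^k&\mbox{if }\chi\notin\X_0,\\[2pt]
\zeta^kN_k=\zeta^k(q^k+1)-q^{k/2}\sum_{\nu=1}^{2g}w_\nu^k&\mbox{if }\chi=\zeta^{\deg},\end{cases}
\end{equation}
where the $w_\nu$ depend on $\chi$ but not on $k$, and $|w_\nu|=1$. We also use the consequence \cite[Corollary V.2.10]{S}
\begin{equation}\label{primes}
|kB_k-q^k|\le(2+7g)q^{k/2}.
\end{equation}

\begin{definition}
For $\chi\in\X$ and real $t\ge0$, let
\[
\eta(\chi)=\sum_{i=1}^n\bigl(1-\re\chi(P_i)\bigr),\qquad\Theta(t)=\int_\X e^{-t\eta(\chi)}\,d\chi.
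\]
\end{definition}

The function $\Theta$ is nonincreasing and $\Theta(0)=h$. It is a weighted count of the characters that are nearly trivial on the rational places.

\begin{proposition}\label{criterion}
Let $1\le s\le n-2$ and $j\ge1$ be integers and put $z=s/n$. If
\[
q^{j/2}>2g\bigl(1+(n+1)\Theta(z(1-z))\bigr),
\]
then for every $G$ of degree $s+j$ the code $C(G)$ contains a nonzero word of weight at most $n-s$.
\end{proposition}

\begin{proof}
Consider
\[
I=\int_\X\overline{\chi(G)}\,\Lambda_j(\chi)\prod_{i=1}^n\bigl(1-z+z\chi(P_i)\bigr)\,d\chi.
\]
Since $s$ is a mode of the binomial distribution with parameters $n$ and $z$, the contribution of $\X_0$ is
\[
N_j\binom nsz^s(1-z)^{n-s}\ge\frac{q^j-2gq^{j/2}}{n+1}.
\]
For $|w|=1$ we have $|1-z+zw|^2=1-2z(1-z)(1-\re w)$. Hence the product in $I$ has absolute value at most $e^{-z(1-z)\eta(\chi)}$. By (\ref{weil}), the contribution of $\X\setminus\X_0$ has absolute value at most $2gq^{j/2}\Theta(z(1-z))$. The hypothesis therefore gives $I\ne0$.

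Expanding the integrand and using (\ref{orth}), we find a sum $T$ of distinct rational places and a place $P$ with $\deg P\mid j$ such that
\begin{equation}\label{rep}
G\sim T+\frac j{\deg P}\,P.
\end{equation}
Comparing degrees gives $\deg T=s$. Let $f\in\sL(G)$ be such that $G+(f)$ is the right-hand side of (\ref{rep}). Then $f$ vanishes at exactly $s$ or $s+1$ rational places. As $s+1<n$, its codeword is nonzero.
\end{proof}

\section{An Inequality from the Explicit Formula}\label{s.explicit}

\begin{definition}
A function on $\X$ is of \emph{positive type} if it is an absolutely convergent sum $\sum_Dc_D\chi(D)$ over divisors $D$, with all $c_D\ge0$.
\end{definition}

Sums, products, and complex conjugates of functions of positive type are of positive type. By (\ref{orth}), such a function has a nonnegative integral. The function
\[
e^{-t\eta(\chi)}=e^{-tn}\prod_{i=1}^n\exp\left(\frac t2\bigl(\chi(P_i)+\chi(-P_i)\bigr)\right)
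\]
is of positive type for $t\ge0$.

\begin{definition}\label{resonator}
Let $L\ge3$ be an integer. For a place $P$ with $2\le\deg P<L$ put
\[
b_P=\left(1-\frac{\deg P}L\right)\frac{\deg P}{q^{(\deg P)/2}}.
\]
Summing over these places, let
\[
Y(\chi)=\sum_Pb_P\chi(P),\qquad V=\sum_Pb_P^2.
\]
We consider only those $L$ for which $V\ge1$, and we put
\[
M(\chi)=1+\frac{Y(\chi)}{\sqrt V},\qquad W(t)=\int_\X|M(\chi)|^2e^{-t\eta(\chi)}\,d\chi.
\]
\end{definition}

The next two lemmas show that the weight $|M|^2$ changes $\Theta$ very little, but makes $Y$ large on average. In this section all implied constants are absolute.

\begin{lemma}\label{size}
We have $M=O(gL)$ on $\X\setminus\X_0$ and $M=O(gLq^{L/2})$ on $\X_0$. Moreover, for $t\ge0$,
\[
\Theta(t)\le W(t)\le O(g^2L^2)\bigl(\Theta(t)+q^L\bigr).
\]
\end{lemma}

\begin{proof}
The sum $\sum_{\deg P=k}k\chi(P)$ differs from $\Lambda_k(\chi)$ by at most $N_k-kB_k$, which is $O(gq^{k/2})$ by (\ref{weil}) and (\ref{primes}). So this sum is $O(gq^{k/2})$ on $\X\setminus\X_0$ and $O(gq^k)$ on $\X_0$. This gives the bounds on $M$ and the upper bound on $W$. The lower bound holds because $(|M|^2-1)e^{-t\eta}$ is of positive type.
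\end{proof}

\begin{lemma}\label{eigen}
For $t\ge0$ we have
\[
\int_\X(Y+\overline Y)|M|^2e^{-t\eta}\,d\chi\ge\sqrt V\,W(t).
\]
\end{lemma}

\begin{proof}
The function $|Y|^2-V=\sum_{P\ne P'}b_Pb_{P'}\chi(P-P')$ is of positive type. Hence so is
\[
(Y+\overline Y)M-\sqrt V\,M=\overline Y+\frac{Y^2+|Y|^2-V}{\sqrt V}.
\]
Multiply by $\overline Me^{-t\eta}$ and integrate.
\end{proof}

We put
\[
\kappa=\sum_{k=1}^\infty k^2q^{-k/2}=\frac{q^{-1/2}(1+q^{-1/2})}{(1-q^{-1/2})^3}.
\]

\begin{proposition}\label{key}
For $0<\tau\le t$ we have
\[
\sqrt V\le2g-\frac{2n}{\sqrt q-1}+\frac{2\kappa n}L+\frac{2\kappa}\tau\ln\frac{W(t-\tau)}{W(t)}+O\left(\frac{g^2L^3q^{3L/2}}{W(t)}\right).
\]
\end{proposition}

\begin{proof}
Let
\[
H(\chi)=2\re\sum_{k=1}^{L-1}\left(1-\frac kL\right)q^{-k/2}\Lambda_k(\chi).
\]
The Fej\'er kernel $1+2\re\sum_{k<L}(1-k/L)w^k$ is nonnegative for $|w|=1$. So (\ref{weil}) gives $H\le2g$ on $\X\setminus\X_0$ and $H\le2g+4Lq^{L/2}$ on $\X_0$. With Lemma \ref{size} we obtain
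\begin{equation}\label{upper}
\int_\X H|M|^2e^{-t\eta}\,d\chi\le2gW(t)+O(g^2L^3q^{3L/2}).
\end{equation}

For a lower bound we write $H=H_1+(Y+\overline Y)+H_2$. Here
\[
H_1(\chi)=2\sum_{k=1}^{L-1}\left(1-\frac kL\right)q^{-k/2}\sum_{i=1}^n\re\bigl(\chi(P_i)^k\bigr)
\]
comes from the rational places. The term $H_2$ comes from the proper powers of the other places, and it is of positive type. We have $1-\cos k\theta\le k^2(1-\cos\theta)$ and
\[
\sum_{k=1}^{L-1}\left(1-\frac kL\right)q^{-k/2}\ge\sum_{k=1}^\infty\left(1-\frac kL\right)q^{-k/2}\ge\frac1{\sqrt q-1}-\frac\kappa L.
\]
Therefore
\[
H_1(\chi)\ge\frac{2n}{\sqrt q-1}-\frac{2\kappa n}L-2\kappa\,\eta(\chi).
\]
The integral of $H_2|M|^2e^{-t\eta}$ is nonnegative, and that of $\eta|M|^2e^{-t\eta}$ is $-W'(t)$. Using Lemma \ref{eigen} we get
\begin{equation}\label{lower}
\int_\X H|M|^2e^{-t\eta}\,d\chi\ge\left(\frac{2n}{\sqrt q-1}-\frac{2\kappa n}L+\sqrt V\right)W(t)+2\kappa W'(t).
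\end{equation}
Finally, $\ln W$ is convex by H\"older's inequality, so that
\[
-\frac{W'(t)}{W(t)}\le\frac1\tau\ln\frac{W(t-\tau)}{W(t)}.
\]
Comparing (\ref{upper}) with (\ref{lower}) completes the proof.
\end{proof}

\section{Asymptotic Upper Bound on $\Theta(t)$}\label{s.theta}

From now on we work with a sequence of function fields.

\begin{description}
\item[Assumption 1] $(F_i/\F_q)_{i=1}^\infty$ is a sequence of global function fields with full constant field $\F_q$. The genus $g_i$ and the number $n_i$ of rational places of $F_i$ satisfy $g_i\to\infty$ and $n_i/g_i\to\gamma>0$.
\end{description}

The objects of the previous sections that belong to $F_i$ carry the index $i$. We put
\[
\Delta=\frac1\gamma-\frac1{\sqrt q-1}.
\]
The Drinfeld-Vl\u{a}du\c{t} bound says that $\Delta\ge0$, and the sequence is optimal exactly when $\Delta=0$.

\begin{proposition}\label{decay}
Under Assumption 1, let $\lambda=6\sqrt3\,\kappa\ln q$. Then for every $t>0$,
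\[
\limsup_{i\to\infty}\frac{\log_q\Theta_i(t)}{n_i}\le6\sqrt3\,\Delta+\frac{2\log_q(1+\sqrt q)}\gamma\,e^{-t/\lambda}.
\]
\end{proposition}

\begin{proof}
Fix an integer $m\ge1$ and put $\tau=t/m$. For $0\le t'\le t$ we have
\[
e^{-2tn_i}\le\Theta_i(t')\le h_i\le(1+\sqrt q)^{2g_i}.
\]
So we may pass to a subsequence along which the limits
\[
u_k=\lim_{i\to\infty}\frac{\log_q\Theta_i(k\tau)}{n_i},\qquad0\le k\le m,
\]
exist and $u_m$ is the upper limit in the statement. Then $u_0\ge u_1\ge\dots\ge u_m$ and $u_0\le2\log_q(1+\sqrt q)/\gamma$. We claim that
\begin{equation}\label{step}
u_k\le6\sqrt3\,\Delta+\frac\lambda\tau(u_{k-1}-u_k)\qquad\mbox{for }1\le k\le m.
\end{equation}

This is clear if $u_k\le0$. Otherwise choose $0<x<2u_k/3$ and take $L_i=\lfloor xn_i\rfloor$ in Definition \ref{resonator}. Since $g_i=O(L_i)$, the estimate (\ref{primes}) gives $lB_l=(1+o(1))q^l$ uniformly for $l\ge\sqrt{L_i}$. Hence
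\[
V_i\ge(1-o(1))\sum_{\sqrt{L_i}\le l<L_i}\left(1-\frac l{L_i}\right)^2l=(1-o(1))\frac{L_i^2}{12}.
\]
In particular, $V_i\ge1$ for large $i$. As $x<u_k\le u_{k-1}$, Lemma \ref{size} shows that
\[
\frac{\log_qW_i(k\tau)}{n_i}\to u_k,\qquad\frac{\log_qW_i((k-1)\tau)}{n_i}\to u_{k-1}.
\]
Now apply Proposition \ref{key} at the point $k\tau$. Its error term tends to $0$ because $3x/2<u_k$. Dividing by $n_i$ and letting $i\to\infty$, we obtain
\[
\frac x{\sqrt{12}}\le2\Delta+\frac{2\kappa\ln q}\tau(u_{k-1}-u_k).
\]
Letting $x\to2u_k/3$ proves (\ref{step}).

The inequality (\ref{step}) can be written as
\[
u_k-6\sqrt3\,\Delta\le\frac{u_{k-1}-6\sqrt3\,\Delta}{1+\tau/\lambda}.
\]
Thus $u_m\le6\sqrt3\,\Delta+u_0(1+t/(m\lambda))^{-m}$. We insert the bound on $u_0$ and let $m\to\infty$.
\end{proof}

\section{Asymptotic Bounds for Goppa Codes}\label{s.main}

We now prove the main results. No condition is imposed on the classes or the degrees of the divisors.

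\begin{theorem}\label{main}
Let $q\ge49$. Under Assumption 1, let $G_i$ be divisors of $F_i$ such that the codes $C(G_i)$ are nonzero and $d(C(G_i))/n_i\to\delta$ with $0<\delta<1$. Put
\[
\varepsilon=21\Delta+\frac3\gamma\exp\left(-\frac{\delta(1-\delta)\sqrt q}{19\ln q}\right).
\]
Then the true distance exceeds the Goppa bound by at most $(\varepsilon+o(1))n_i$, that is,
\begin{equation}\label{degree}
\limsup_{i\to\infty}\frac{\deg G_i}{n_i}\le1-\delta+\varepsilon.
\end{equation}
Moreover,
\begin{equation}\label{rate}
\limsup_{i\to\infty}\frac{\dim C(G_i)}{n_i}\le1-\delta-\frac1\gamma+\varepsilon.
\end{equation}
\end{theorem}

\begin{proof}
Put $s_i=n_i-d(C(G_i))+1$, $z_i=s_i/n_i$, and $j_i=\deg G_i-s_i$. Then $z_i\to1-\delta$, and $1\le s_i\le n_i-2$ for large $i$. The code $C(G_i)$ has no nonzero word of weight at most $n_i-s_i$. So Proposition \ref{criterion} shows that either $j_i\le0$ or
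\[
q^{j_i/2}\le2g_i\bigl(1+(n_i+1)\Theta_i(z_i(1-z_i))\bigr).
\]
If $0<t<\delta(1-\delta)$, then $\Theta_i(z_i(1-z_i))\le\Theta_i(t)$ for large $i$. We apply Proposition \ref{decay} and let $t\to\delta(1-\delta)$. This gives
\[
\limsup_{i\to\infty}\frac{j_i}{n_i}\le12\sqrt3\,\Delta+\frac{4\log_q(1+\sqrt q)}\gamma\,e^{-\delta(1-\delta)/\lambda}.
\]
We have $12\sqrt3<21$. For $q\ge49$ we also have $4\log_q(1+\sqrt q)<3$ and $\kappa\le49/(27\sqrt q)$, whence $\lambda<19\ln q/\sqrt q$. This proves (\ref{degree}).

By the Riemann-Roch theorem,
\[
\dim C(G_i)\le\dim\sL(G_i)\le\max(\deg G_i,\,2g_i-1)+1-g_i.
\]
So (\ref{rate}) follows from (\ref{degree}) if $1-\delta\ge2/\gamma$.

Suppose that $1-\delta<2/\gamma$. By the Singleton bound it suffices to show that $\varepsilon\ge1/\gamma$. This is clear if $21\Delta\ge1/\gamma$. Otherwise $1/\gamma<21/(20(\sqrt q-1))$, and so $(1-\delta)\sqrt q<3$. The exponential in the definition of $\varepsilon$ is then larger than $1/3$, and again $\varepsilon\ge1/\gamma$.
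\end{proof}

For a square $q$, let $\alpha_q^{\rm opt}(\delta)$ be the supremum of the asymptotic rates of sequences of Goppa codes with relative distance tending to $\delta$, taken over all optimal sequences of function fields and all choices of divisors. The case $\Delta=0$ of Theorem \ref{main} is the inequality (\ref{intro}), so its right-hand side is an upper bound on $\alpha_q^{\rm opt}(\delta)$.

\begin{corollary}\label{separation}
Let $q\ge49$ be a square and let $0<\delta<1$ satisfy
\[
\delta(1-\delta)\ge\frac{57(\ln q)^2}{\sqrt q}.
\]
Then
\[
\alpha_q^{\rm opt}(\delta)\le R_{\rm TVZ}(\delta)+\frac3{(\sqrt q-1)q^3}<R_{\rm TVZ}(\delta)+\log_q\left(1+\frac1{q^3}\right)\le\alpha_q(\delta).
\]
\end{corollary}

\begin{proof}
The first inequality follows from (\ref{intro}), and the last one is (\ref{NO}). The hypothesis forces $\sqrt q\ge228(\ln q)^2$, so that $3/(\sqrt q-1)<1/(2\ln q)$. Since $\ln(1+q^{-3})\ge q^{-3}/2$, the middle inequality follows.
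\end{proof}

\begin{remark}
The linear codes of \cite{NO2} are obtained from $\sL(G-m(P_1+\dots+P_n))$ by reading the $m$th local coefficient at each $P_i$. They are equivalent to Goppa codes for the class of $G-m(P_1+\dots+P_n)$. Hence Theorem \ref{main} applies to them, for every $m$ and for every way of selecting $G$.
\end{remark}

\begin{remark}
Some restriction on $\delta$ is necessary. Suitable divisors reach the Gilbert-Varshamov bound \cite{V}, which for large $q$ exceeds $R_{\rm TVZ}(\delta)$ by a quantity of order $1/\sqrt q$ at $\delta=1/\sqrt q$. By (\ref{intro}), a gain of this order is possible only if $\delta(1-\delta)=O(\ln q/\sqrt q)$. So this range is determined up to a logarithmic factor.
\end{remark}

\section{Function Fields That Are Far from Optimal}\label{s.typical}

Theorem \ref{main} gives nothing when $\Delta$ is large. One might therefore hope to do much better on function fields of larger genus, which have more divisor classes. The usual counting arguments for distinguished divisors show that most classes are good. We prove that such an argument cannot change the order $1/\sqrt q$ of the Singleton defect.

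\begin{lemma}\label{castelnuovo}
Under Assumption 1 and for all large $i$, every divisor $D$ of $F_i$ with $\deg D\le n_i/(2\sqrt q)$ satisfies
\[
\dim\sL(D)<\frac{n_i}{8\sqrt q}+2.
\]
\end{lemma}

\begin{proof}
Suppose that for infinitely many $i$ there is such a $D$ with $\dim\sL(D)=m+1$ and $m-1\ge n_i/(8\sqrt q)$. The space $\sL(D)$ defines a morphism onto a nondegenerate curve in $\mathbb P^m$. Let $e$ be the degree of this curve, let $F'$ be its function field, and put $\mu=[F_i:F']$. Then $m\le e\le(\deg D)/\mu$, and so $\mu\le4$. The number $n'$ of rational places of $F'$ is at least $n_i/\mu$, so it tends to infinity.

Castelnuovo's bound, which holds in every characteristic \cite{Ra}, implies that the genus $g'$ of $F'$ is at most $e^2/(2(m-1))$. Hence
\[
g'\le\frac{n_i}{\mu^2\sqrt q}\le\frac{n'}{\sqrt q}.
\]
This contradicts the Drinfeld-Vl\u{a}du\c{t} bound.
\end{proof}

\begin{theorem}\label{typical}
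For every $0<R<1$ there is a $q_0$ with the following property. Let $q\ge q_0$ and let Assumption 1 hold with $\gamma\ge1/\sqrt q$. Then, for all but an exponentially small proportion of the divisor classes of $F_i$ of degree $g_i-1+\lfloor Rn_i\rfloor$, the code $C(G)$ satisfies
\[
d(C(G))\le\left(1-R-\frac1{9\sqrt q}\right)n_i.
\]
\end{theorem}

\begin{proof}
We drop the index $i$ and take $i$ large. Put
\[
s=\left\lceil\left(R+\frac1{9\sqrt q}\right)n\right\rceil,\qquad j=g-1+\lfloor Rn\rfloor-s,\qquad b=\left\lfloor\frac n{2\sqrt q}\right\rfloor.
\]
For large $q_0$ we have $b\le s\le(1+R)n/2$. Also $j=g-n/(9\sqrt q)+O(1)$, so $j/n$ has a positive limit.

Let $T$ be a uniformly random sum of $s$ distinct rational places, and let $\pi$ be the largest probability with which $T$ lies in a given class. We may choose $s-b$ of the places first. For the other $b$ places there are then $\binom{n-s+b}b\ge((1-R)\sqrt q)^b$ equally likely choices. By Lemma \ref{castelnuovo}, at most $q^{n/(8\sqrt q)+2}$ of these lie in any one class. Therefore
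\begin{equation}\label{pi}
\ln\pi\le\frac n{\sqrt q}\left(-\frac{\ln q}8+\frac12\ln\frac1{1-R}\right)+O(1).
\end{equation}

Next, $h=q^g\prod_{\nu=1}^{2g}(1-w_\nu/\sqrt q)$, where the $w_\nu$ belong to the trivial character in (\ref{weil}). We expand the logarithm, using $N_1=n$ in the first term and $|w_\nu|=1$ in the others. For $q\ge4$ this gives
\begin{equation}\label{h}
\ln h\le g\ln q+\frac nq+\frac{2g}q\le g\ln q+\frac{3n}{\sqrt q}.
\end{equation}

For a class $G$ of degree $s+j$, let $Z(G)$ be the expectation over $T$ of the sum of $\deg P$ over the places $P$ with $\deg P\mid j$ that satisfy (\ref{rep}). If $Z(G)>0$, then $d(C(G))\le n-s$, as in the proof of Proposition \ref{criterion}. The mean of $Z$ over the $h$ classes is $N_j/h$, and
\[
\sum_GZ(G)\chi(G)=\Lambda_j(\chi)\,\mathbb E\,\chi(T).
\]
Let $\chi$ run through representatives of the components of $\X$. By Parseval's identity, $\sum_\chi|\mathbb E\,\chi(T)|^2\le h\pi$. By Parseval's identity again and (\ref{weil}), the variance of $Z$ is at most $4g^2q^j\pi/h$. Chebyshev's inequality now bounds the proportion of classes with $Z(G)=0$ by
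\[
\frac{4g^2q^jh\pi}{N_j^2}=O(g^2h\pi q^{-j}).
\]
By (\ref{pi}) and (\ref{h}), the logarithm of this bound is at most
\[
\frac n{\sqrt q}\left(3+\frac12\ln\frac1{1-R}-\frac{\ln q}{72}\right)+o(n).
\]
The coefficient of $n$ is negative if $q_0$ is large enough.
\end{proof}

\section{Examples}

We compare the largest gain over $R_{\rm TVZ}$ that (\ref{intro}) allows with the gain of the nonlinear codes in (\ref{NO}). The constants in Theorem \ref{main} have not been optimized, and the theorem says nothing for small fields such as $\F_{49}$ and $\F_{64}$.

\begin{example}
Let $q=2^{34}$ and $\delta=1/2$. Then $\delta(1-\delta)\sqrt q/(19\ln q)>73$, and we obtain
\[
\alpha_q^{\rm opt}(\delta)-R_{\rm TVZ}(\delta)<10^{-36},\qquad\alpha_q(\delta)-R_{\rm TVZ}(\delta)>8\cdot10^{-33}.
\]
\end{example}

\begin{example}
Let $q=2^{40}$, so that the Singleton defect in (\ref{TVZ}) is about $9.5\cdot10^{-7}$. For all $\delta$ with $0.05\le\delta\le0.95$ we have
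\[
\alpha_q^{\rm opt}(\delta)-R_{\rm TVZ}(\delta)<10^{-46},\qquad\alpha_q(\delta)-R_{\rm TVZ}(\delta)>2\cdot10^{-38}.
\]
At $\delta=1/2$, no choice of optimal function fields and of divisors gains as much as $10^{-221}$.
\end{example}

\end{document}
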